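\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\mydef}{:=}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Vv}{\mathsf{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\title{Packing Identical Bricks in a Box is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of packing identical axis-parallel pieces, which may be rotated by $90^\circ$, in a container whose coordinates are given in binary.
We prove that it is NP-hard to decide if a given number of identical bricks fit in a three-dimensional box.
An instance of this problem consists of only seven integers.
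In the plane, we prove that packing identical rectangles is NP-hard when the container is an \textsf{L}-shaped polyomino or a right trapezoid, and that packing a rectangular container is NP-hard with pieces of two sizes.
In contrast, a maximum packing of dominos can be found in polynomial time in any polyomino given by its corners.

These problems are close relatives of the classical pallet loading problem, where identical rectangles are packed in a rectangle.
That problem remains open, but we give an exact formula for the optimum, and prove membership in NP, for a class of instances with slender pieces.
All the results come from a correspondence between packings of slender rectangles and binary matrices with restricted row and column sums.
\end{abstract}

\section{Introduction}

A $6\times6\times6$ box has the same volume as $27$ bricks of size $1\times2\times4$, and yet the bricks do not fit.
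De Bruijn~\cite{debruijn} explained this puzzle in 1969 in a paper on boxes that can be filled exactly.
Most boxes cannot be filled exactly, and one then wants to know how many bricks there is room for.
This question arises whenever identical cartons are loaded in a container.
Throughout this paper, the pieces must be axis-parallel, and all axis-parallel orientations are allowed.

The planar version is known as the \emph{pallet loading problem}: do $T$ rectangles of size $a\times b$ fit in a rectangle of size $A\times B$?
It has a large literature in operations research.
Barnes~\cite{barnes} gave an upper bound based on colorings, Letchford \& Amaral~\cite{letchford} compared the known upper bounds, and Martins \& Dell~\cite{martins} treated the instances with up to $100$ pieces by computer.
Lins, Lins, \& Morabito~\cite{lins} described a successful heuristic that recursively packs rectangular and \textsf{L}-shaped containers.
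Much less is known about the complexity.
The number of pieces can be exponential in the size of the input, and the problem is not known to be NP-hard, nor to be in NP.
It is Problem~55 of The Open Problems Project~\cite{topp}.

An exponential number of pieces need not be an obstacle.
Aamand, Abrahamsen, Ahle, \& Rasmussen~\cite{aamand} considered polyominos in the \emph{corner representation}, where the $n$ corners are listed in binary.
They showed that the maximum number of $1\times2$ dominos that fit can be computed in $O(n^3\,\mathrm{polylog}\,n)$ time.
In one dimension, Goemans \& Rothvoss~\cite{goemans} showed that bin packing with a constant number of item sizes is solvable in polynomial time, even when sizes and multiplicities are binary.
It is natural to hope for a common extension, saying that packing is easy when there are few kinds of pieces and the container has few corners.

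The classical hardness results leave room for this hope.
Fowler, Paterson, \& Tanimoto~\cite{fowler} and Berman, Johnson, Leighton, Shor, \& Snyder~\cite{berman} proved that packing squares in a polyomino with holes is NP-hard, and Abrahamsen \& Stade~\cite{stade} proved the same for orthogonally convex polyominos.
These reductions draw a formula in the boundary of the container.
Allen \& Iacono~\cite{allen} encoded a circuit in the boundary of the piece instead, and they asked what happens when the shapes are convex or have constant complexity.
When both shapes are boxes, there is no boundary to draw in.

\paragraph{Our contribution.}
We show that the side lengths alone can encode an NP-complete problem.
All numbers below are positive integers given in binary, and all reductions are deterministic many-one reductions.

\begin{theorem}\label{thm:bricks}
It is NP-hard to decide if a given number of identical bricks can be packed in a given three-dimensional box.
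This holds even if the two shortest sides of the brick are $c$ and $c+1$ and the box has height $2c+1$.
The problem is also NP-hard in every fixed dimension greater than three.
\end{theorem}

In the plane, the smallest changes to the pallet loading problem make it hard.

\begin{theorem}\label{thm:plane}
It is NP-hard to decide
\begin{enumerate}
\item[(a)] if $T$ rectangles of size $a\times b$ can be packed in a polyomino with six corners, even if the polyomino is a rectangle with a notch of width $1$ cut from one corner;
\item[(b)] if $T$ rectangles of size $a\times b$ can be packed in a right trapezoid;
\item[(c)] if $T_1$ rectangles of size $a\times c$ and $T_2$ rectangles of size $a\times(c+1)$ can be packed in a rectangle.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the algorithm of~\cite{aamand} has no extension from dominos to rectangles given in the input, even if the running time may depend arbitrarily on $n$.
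We do not settle the case of one rectangle size in a rectangular container.
For that case we prove the following.

\begin{theorem}\label{thm:formula}
Let $A=Ia+r$ and $B=Ka+s$, where $r\geq(K+2)b$, $s\geq(I+2)b$, and $r+s\leq a-(I+K)b$.
The maximum number of $a\times b$ rectangles that can be packed in an $A\times B$ rectangle is the maximum of
\begin{equation}\label{eq:formula}
\sum_{k=1}^K\left\lfloor\frac{r+a\rho_k}{b}\right\rfloor+\sum_{i=1}^I\left\lfloor\frac{s+a\kappa_i}{b}\right\rfloor
\end{equation}
over all binary $K\times I$ matrices, where $\rho_k$ is the number of ones in row $k$ and $\kappa_i$ is the number of zeros in column $i$.
Restricted to such instances, pallet loading is in NP.
\end{theorem}

Table~\ref{tab:results} places the results next to the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
Pieces & Container & Complexity\\\hline
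$1\times2$ & polyomino with $n$ corners & $O(n^3\,\mathrm{polylog}\,n)$ \cite{aamand}\\
$2\times2$ & polyomino with $n$ corners & NP-hard \cite{berman,stade}\\
$a\times b$ & \textsf{L}-shape or trapezoid & NP-hard [This paper]\\
two rectangle sizes & rectangle & NP-hard [This paper]\\
$a\times b\times c$ & box & NP-hard [This paper]\\
$a\times b$ & rectangle & open; see Theorem~\ref{thm:formula}
\end{tabular}
\caption{Packing problems with binary coordinates. Side lengths denoted by letters are part of the input.}
\label{tab:results}
\end{table}

\paragraph{Further related work.}
D\"urr, Goles, Rapaport, \& R\'emila~\cite{durr} used binary matrices to construct tilings with bars that have prescribed projections.
Objectives like~\eqref{eq:formula} belong to optimization over degree sequences, studied by Deza, Levin, Meesum, \& Onn~\cite{deza}.
Our source of hardness is a theorem of Manders \& Adleman~\cite{manders} on quadratic congruences.
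It is known to imply that finding an integer point between two conics is NP-hard; see Hildebrand \& G\"o\ss~\cite{goss}.
On the other hand, a single quadratic function can be optimized over the integer points of a polyhedron of fixed dimension in polynomial time; see Ari \& Hildebrand~\cite{ari}.
The main task is therefore to make a packing problem impose two quadratic constraints that work against each other.

\subsection{Our techniques}

\paragraph{From packings to matrices.}
Suppose that the pieces have length $a$ and are very thin.
We lay a grid of spacing $a$ over a dense packing and record at each grid point whether it is covered by a horizontal or a vertical piece.
The row and column sums of this matrix bound the number of pieces.
Conversely, every matrix comes from a packing that attains its bound: we rotate the grid slightly and fill each cell with a stack of pieces.
What remains is to control the \emph{slack} of each row and column, that is, the length lost by rounding down in~\eqref{eq:formula}.

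\paragraph{From matrices to congruences.}
We now allow half of the rows to be overfull by one unit of length.
We choose the side lengths so that an optimal matrix is described by two integers $x$ and $z$.
Two of the Gale--Ryser inequalities for the matrix then confine $(x,z)$ to a thin lens between two hyperbolas.
The lens contains an integer point if and only if a given quadratic congruence has a small solution.

\paragraph{Allowing half of the rows to be overfull.}
In the \textsf{L}-shape and the trapezoid, half of the rows are simply longer.
In the box, the bricks lie in two layers, and a brick is either tall and narrow or low and wide.
An overfull row needs tall bricks along more than half of its length, and two tall bricks cannot be stacked.
Hence no row is overfull in both layers, and in one of the layers at most half of the rows are overfull.

\section{Preliminaries}\label{sec:prelim}

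A \emph{packing} is a finite set of axis-parallel pieces that lie in the container and have pairwise disjoint interiors.
We do not assume that the pieces have integral coordinates.
A \emph{rod} of length $a$ is an axis-parallel rectangle with one side of length $a$ and one shorter side, whose length is the \emph{width} of the rod.
The rod is \emph{horizontal} or \emph{vertical} according to the direction of its long side.

A \emph{pattern} is an array with $K$ rows and $I$ columns and entries in $\{\Hh,\Vv\}$.
The entry in column $i$ and row $k$ has position $(i,k)$.
The \emph{count} $\rho_k$ of row $k$ is its number of $\Vv$'s, and the \emph{count} $\kappa_i$ of column $i$ is its number of $\Hh$'s.
All the counts add up to $IK$.
For a set $X$ of rows and a set $Y$ of columns, we define
\[
D(X,Y)\mydef\sum_{k\in X}\rho_k+\sum_{i\in Y}\kappa_i-|X||Y|.
\]
Every entry where $X$ and $Y$ cross is counted by its row or its column, so $D(X,Y)\geq0$.
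The converse is a form of the Gale--Ryser theorem.
It is also Hall's theorem for assigning each entry to its row or its column.

\begin{lemma}[Gale~\cite{gale}, Ryser~\cite{ryser}]\label{lem:gr}
Non-negative integers $\rho_1,\dots,\rho_K,\kappa_1,\dots,\kappa_I$ with sum $IK$ are the counts of a pattern if and only if $D(X,Y)\geq0$ for all $X$ and $Y$.
\end{lemma}

For fixed $X$, the value $D(X,Y)$ is minimized by $Y=\{i:\kappa_i<|X|\}$, and symmetrically for fixed $Y$.
It therefore suffices to check the sets $Y$ of the form $\{i:\kappa_i<t\}$.
For each of them, it suffices to check one set $X$ that contains all rows with $\rho_k<|Y|$ and no row with $\rho_k>|Y|$.

We need two results from number theory.

\begin{lemma}[Manders \& Adleman~\cite{manders}]\label{lem:ma}
Given integers $\alpha,\gamma\geq0$ and $\beta\geq1$, it is NP-complete to decide if there is an integer $t$ with $0\leq t\leq\gamma$ and $t^2\equiv\alpha\pmod\beta$.
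\end{lemma}

We call $(\alpha,\beta,\gamma)$ \emph{solvable} if such a $t$ exists.

\begin{lemma}[Iwaniec~\cite{iwaniec}]\label{lem:iwaniec}
There is a constant $C$ such that for every integer $N\geq2$, any sequence of at least $C\log^2N$ consecutive integers contains one that is coprime to $N$.
\end{lemma}

\section{Packing slender rectangles}\label{sec:slender}

In this section, all rods have length $a$, and
\[
R\mydef[0,A]\times[0,B],\qquad A=Ia+r,\qquad B=Ka+s,
\]
where $I,K\geq1$ are integers and $0\leq r,s<a$.

\paragraph{From packings to patterns.}
A point $(x_0,y_0)\in(r,a)\times(s,a)$ defines the \emph{column lines} $x=x_0+(i-1)a$ for $1\leq i\leq I$ and the \emph{row lines} $y=y_0+(k-1)a$ for $1\leq k\leq K$.
Counting along such shifted lines is a continuous version of the coloring arguments in~\cite{barnes,debruijn}, and it has also been used for packing squares~\cite{baek}.

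\begin{lemma}\label{lem:topattern}
Consider one or more packings of $R$ with rods, and suppose that their uncovered areas add up to less than $(a-r)(a-s)$.
There is a common choice of $(x_0,y_0)$ such that each packing has a pattern with the following properties.
\begin{enumerate}
\item[(i)] Every vertical rod is crossed by exactly one row line, and every horizontal rod by exactly one column line. No line contains an edge of a rod.
\item[(ii)] The horizontal rods cover length at least $(I-\rho_k)a$ of row line $k$, and the vertical rods cover length at least $(K-\kappa_i)a$ of column line $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $(x_0,y_0)$ ranges over $(r,a)\times(s,a)$, the $IK$ crossings of the lines range over disjoint translates of this rectangle in $R$.
The set of choices for which some crossing is uncovered in some packing thus has area less than $(a-r)(a-s)$.
We choose $(x_0,y_0)$ outside this set and so that no line contains an edge of a rod.
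Entry $(i,k)$ is $\Hh$ or $\Vv$ according to the rod that covers the corresponding crossing.

A vertical rod is crossed by exactly one line with $y\in y_0+a\mathbb Z$.
This is a row line, since $y_0-a<0$ and $y_0+Ka>B$.
The $I-\rho_k$ crossings marked $\Hh$ on row line $k$ lie in distinct horizontal rods, each covering length $a$ of the line.
The statements about column lines are symmetric.
\end{proof}

\paragraph{From patterns to packings.}
For later use, we let the rows have individual lengths and individual rod widths.

\begin{lemma}\label{lem:topacking}
Suppose that $r\geq(K+2)b$ and $s\geq(I+2)b$.
Let a pattern and numbers $r_k\geq r$ and $0<b_k\leq b$, for $1\leq k\leq K$, be given.
Then the following rods can all be placed without overlap:
\begin{itemize}
\item for each column $i$, $\lfloor(s+a\kappa_i)/b\rfloor$ horizontal rods of width $b$ in $R$, and
\item for each row $k$, $\lfloor(r_k+a\rho_k)/b_k\rfloor$ vertical rods of width $b_k$ in $[0,Ia+r_k]\times[0,ka+(I+2)b]$.
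\end{itemize}
\end{lemma}

\begin{proof}
We add a frame to the pattern: columns $0$ and $I+1$ consist of $\Vv$'s, rows $0$ and $K+1$ consist of $\Hh$'s, and the four corner positions stay empty.
We choose numbers
\begin{align*}
x_{i,k}&\in ia+kb+[0,b) &&(0\leq i\leq I,\ 0\leq k\leq K+1),\\
y_{i,k}&\in ka+(I+1-i)b+[0,b) &&(0\leq i\leq I+1,\ 0\leq k\leq K)
\end{align*}
as follows.
For $k\in\{0,K+1\}$, let $x_{i,k}\mydef ia+kb$.
For $1\leq k\leq K$, let $x_{-1,k}\mydef0$ and $x_{I+1,k}\mydef Ia+r_k$, and run through $i=0,\dots,I$.
If entry $(i,k)$ is $\Hh$, let $x_{i,k}\mydef x_{i-1,k}+a$.
If it is $\Vv$, choose $x_{i,k}$ in its interval so that $x_{i,k}-x_{i-1,k}$ is a multiple of $b_k$, which is possible as $b_k\leq b$.

The numbers $y_{i,k}$ are chosen in the same way along the columns.
In the two frame columns, we take the left endpoints of the intervals.
In the other columns, $y_{i,-1}\mydef0$ and $y_{i,K+1}\mydef B$, and for $0\leq k\leq K$, the difference $y_{i,k}-y_{i,k-1}$ is $a$ at a $\Vv$ and a multiple of $b$ at an $\Hh$.

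Entry $(i,k)$ gets the \emph{cell} $[x_{i-1,k},x_{i,k}]\times[y_{i,k-1},y_{i,k}]$.
In the displayed index ranges, $x_{i,k}$ increases with both indices, whereas $y_{i,k}$ increases with $k$ and decreases with $i$.
Two distinct positions can be named $(i,k)$ and $(i',k')$ so that one of two cases holds.
\begin{itemize}
\item If $i<i'$ and $k\leq k'$, then $x_{i,k}\leq x_{i'-1,k'}$, so a vertical line separates the cells.
\item If $i\leq i'$ and $k>k'$, then $y_{i',k'}\leq y_{i,k-1}$, so a horizontal line separates the cells.
\end{itemize}
Hence the cells do not overlap.

The $\Vv$-cells of row $k$ have height $a$ and total width $r_k+a\rho_k$, and all but the last have a width divisible by $b_k$.
They therefore hold the stated number of vertical rods.
In the same way, the $\Hh$-cells of column $i$ hold the stated number of horizontal rods.
The bounds on the locations follow from the displayed intervals.
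\end{proof}

\paragraph{An exact formula.}
The two lemmas match when the container is a rectangle.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We identify ones with $\Vv$ and zeros with $\Hh$.
By Lemma~\ref{lem:topacking}, every value of~\eqref{eq:formula} is attained by a packing.
Each value exceeds $(Kr+Is+aIK)/b-(I+K)$.
A maximum packing therefore leaves an uncovered area of less than $rs+(I+K)ab\leq(a-r)(a-s)$, and Lemma~\ref{lem:topattern} bounds its size by~\eqref{eq:formula} for some pattern.

To get a short certificate, we use a parity argument as in Eisenbrand \& Shmonin~\cite{eisenbrand}.
Among the optimal patterns, take one that minimizes $\sum\rho_k^2+\sum\kappa_i^2$, and let $t_k\mydef\lfloor(r+a\rho_k)/b\rfloor$.
Suppose that $\rho_k<\rho_{k'}$ and $(\rho_k,t_k)\equiv(\rho_{k'},t_{k'})\pmod 2$.
We swap the entries of the two rows in $(\rho_{k'}-\rho_k)/2$ of the columns where row $k$ has $\Hh$ and row $k'$ has $\Vv$.
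The column counts are unchanged, and each of the two rows now contributes at least $(t_k+t_{k'})/2$ to~\eqref{eq:formula}.
The sum of squares has decreased, which is a contradiction.
So there are at most four distinct row counts, and likewise at most four distinct column counts.
These counts and their multiplicities form a certificate, which is verified with a constant number of arithmetic operations using Lemma~\ref{lem:gr} and the observation after it.
\end{proof}

\section{Hardness of packing}\label{sec:hardness}

We now prove Theorems~\ref{thm:bricks} and~\ref{thm:plane} by reduction from the problem in Lemma~\ref{lem:ma}.
We may assume that $\alpha<\beta$.
We may then also assume that $\alpha\leq\gamma^2$, since otherwise there is no solution.
Finally, we assume that $\ell\mydef\beta+\gamma$ exceeds a sufficiently large constant, which excludes only finitely many instances.

\subsection{Polynomial-time reduction}\label{sec:reduction}

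\paragraph{Step 1: Choose two hyperbolas.}
Let
\begin{gather*}
W\mydef\left\lfloor\frac{\gamma^2-\alpha}{\beta}\right\rfloor,\qquad d\mydef4\beta^2\ell^6-\alpha,\qquad\sigma\mydef2\ell^3+2d^2,\qquad Q\mydef\beta\sigma,\\
e\mydef d\sigma,\qquad f\mydef\frac{Q^2-\alpha}{d},\qquad v\mydef e(f+2Q+d)+dW+\theta.
\end{gather*}
Here $\theta$ is an integer with $d/2\leq\theta<d$, chosen so that $v$ is coprime to $e(f-2d)$.
Note that $f$ is an integer because $Q\equiv2\beta\ell^3\pmod d$.
We also have $d\geq3\ell^6$, $f>2d$, and $v>\max\{d,e,f\}$.
The two hyperbolas are $(x-d)z=ef$ and $x(z+e)=v$.

\paragraph{Step 2: Choose the size of the pattern.}
Let $h\mydef v-e$ and $u'\mydef f-2d$.
Since $v$ is coprime to $u'h$, we can choose an integer $p\geq4v^2$ such that
\begin{equation}\label{eq:p}
pv-f\equiv2de+(d-1)h\pmod{u'h}.
\end{equation}
Let
\begin{gather*}
g\mydef pv-f,\qquad G\mydef g+h,\qquad m\mydef pG-d,\qquad b\mydef pG+g,\qquad u\mydef\frac{G-dh-ef}{u'},\\
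K\mydef2m,\qquad I\mydef u+G+g+v,\qquad\Lambda\mydef p(v-d)-u'-m-1.
\end{gather*}
Note that $v<g<G$ and $K<2b$.
We will see that $u$ is a positive integer and that $\gcd(G,b)=1$.

\paragraph{Step 3: Construct the planar instances.}
Let $M\mydef(K+2I+9)b$.
Choose integers $a,r,s$ such that
\begin{align*}
a&\geq100M, & aG&\equiv1\pmod b,\\
(K+2)b\leq r&<(K+3)b, & r&\equiv-a(u+g+G)\pmod b,\\
(2I+4)b\leq s&<(2I+5)b, & s&\equiv-au'\pmod b.
\end{align*}
Then $K$, $r+2$, and $s$ are all less than $M$.
Let
\[
A\mydef Ia+r,\qquad B\mydef Ka+s,\qquad T\mydef\frac{Kr+Is+aIK-\Lambda}{b}.
\]
We will see that $T$ is an integer.
The pieces are $T$ rectangles of size $a\times b$.
The container is either the polyomino
\[
P\mydef\bigl([0,A]\times[0,B]\bigr)\cup\bigl([0,A+1]\times[0,\lfloor B/2\rfloor]\bigr)
\]
or the trapezoid $P'$ with corners $(0,0)$, $(A+2,0)$, $(A,B)$, and $(0,B)$.
Note that $P\subset P'$.

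\paragraph{Step 4: Construct the box.}
Let
\[
S\mydef\frac{r+1+a(u+g)}{b},\qquad F\mydef2T+S,\qquad c\mydef Fb-1,\qquad A^*\mydef F(A+1)-S,\qquad B^*\mydef FB.
\]
The number $S$ is an integer because $r+a(u+g)\equiv-aG\equiv-1\pmod b$.
The three-dimensional instance asks if $2T$ bricks of size $Fa\times c\times(c+1)$ fit in a box of size $A^*\times B^*\times(2c+1)$.
The instance with two sizes asks if $mS$ rectangles of size $Fa\times c$ and $T-mS$ rectangles of size $Fa\times(c+1)$ fit in $R^*\mydef[0,A^*]\times[0,B^*]$.

\medskip
We will show that each of the four instances has a packing if and only if $(\alpha,\beta,\gamma)$ is solvable.
Section~\ref{sec:structural} contains the arithmetic and combinatorial part of the proof.
Sections~\ref{sec:plane} and~\ref{sec:bricks} contain the geometric part, and Section~\ref{sec:implementation} shows that the steps take polynomial time.

\subsection{Structural results on hyperbolas and patterns}\label{sec:structural}

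We start with the integer points between the two hyperbolas.

\begin{lemma}\label{lem:lens}
\leavevmode
\begin{enumerate}
\item[(a)] If $(\alpha,\beta,\gamma)$ is solvable, there are integers $x>d$ and $z\geq x+f$ with $(x-d)z\geq ef$ and $x(z+e)<v$.
\item[(b)] If there are integers $x>d$ and $z$ with $(x-d)z\geq ef$ and $x(z+e)\leq v$, then $(\alpha,\beta,\gamma)$ is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $x=d+Q+t$, $z=\sigma(Q-t)+w$ is a bijection between integer pairs $(x,z)$ and $(t,w)$.
Since $ef=\sigma(Q^2-\alpha)$, we have
\begin{equation}\label{eq:delta}
\Delta\mydef(x-d)z-ef=\sigma(\alpha-t^2)+w(Q+t)=\sigma(\alpha+\beta w-t^2)+wt.
\end{equation}
Since $x(z+e)=\Delta+ef+dz+ex$ and $dz+ex=e(2Q+d)+dw$, we also have
\begin{equation}\label{eq:other}
v-x(z+e)=d(W-w)+\theta-\Delta.
\end{equation}

For (a), take $0\leq t\leq\gamma$ and $0\leq w\leq W$ with $t^2=\alpha+\beta w$.
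Then $0\leq\Delta=wt\leq\ell^3<\theta$, so~\eqref{eq:other} is positive.
Clearly $x>d$.
Moreover, $z\geq\sigma Q/2$, whereas $x\leq3Q\leq\sigma Q/4$ and $f\leq\sigma Q\beta/d\leq\sigma Q/4$.

For (b), we know that $Q+t>0$ and $0\leq\Delta\leq d(W-w)+\theta$.
As $\theta<d$, this gives $w\leq W$.
Suppose that $w<0$.
Then~\eqref{eq:delta} gives $\sigma(\alpha-t^2)\geq Q+t>0$, so $|t|<\beta$.
But then $Q+t>\sigma(\beta-1)\geq\sigma\alpha$, a contradiction.

Hence $0\leq w\leq W$, so that $w\leq\gamma^2\leq\sigma$ and $\alpha+\beta w\leq\gamma^2$.
From $\Delta\geq0$ we get $t^2\leq\gamma^2+|t|$, and thus $|t|\leq\gamma+1\leq\ell$.
It follows that
\[
\sigma\,|\alpha+\beta w-t^2|\leq\Delta+w|t|<d(W+1)+\ell^3\leq d\ell^2+\ell^3<\sigma.
\]
So $t^2=\alpha+\beta w\leq\gamma^2$, and $|t|$ is a solution.
\end{proof}

Next we record the properties of the numbers from Step~2.

\begin{lemma}\label{lem:numbers}
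The number $u$ is an integer, $\gcd(G,b)=1$, and
\[
(p-1)v-2v^2\leq uu'<(p+1)v,\qquad2v\leq u<G,\qquad\Lambda<b-K<0.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:p}, we have $G-dh-ef=g-(d-1)h-ef\equiv2de-ef\equiv0\pmod{u'}$, so $u$ is an integer.
Also by~\eqref{eq:p}, we have $\gcd(G,b)=\gcd(g,h)=\gcd(2de,h)$.
This is $1$, since $2d$ divides $e$ and $\gcd(e,h)=\gcd(e,v)=1$.

The bounds on $uu'=(p+1)v-e-f-dh-ef$ hold because $0<d,e,f,h<v$.
As $p\geq4v^2$ and $u'<v$, the lower bound gives $u\geq2v$.
Moreover, $u\leq uu'<G$.
Finally, $b=m+pv-u'-d$, so $b-K-\Lambda=(p-1)d+1>0$, and $b-K=g+d-m<0$.
\end{proof}

The next definition describes the patterns that come from our packings.

\begin{definition}\label{def:good}
A \emph{labelled pattern} is a pattern together with integers $\lambda_k\geq-1$ for the rows and $\mu_i\geq0$ for the columns, called \emph{slacks}, such that
\[
\lambda_k\equiv r+a\rho_k,\qquad\mu_i\equiv s+a\kappa_i\pmod b.
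\]
A row with slack $-1$ is \emph{overfull}.
The \emph{value} of the labelled pattern is the integer
\begin{equation}\label{eq:value}
\sum_k\frac{r+a\rho_k-\lambda_k}{b}+\sum_i\frac{s+a\kappa_i-\mu_i}{b}=T+\frac{\Lambda-\sum_k\lambda_k-\sum_i\mu_i}{b}.
\end{equation}
A labelled pattern is \emph{good} if it has value $T$ and at most $m$ overfull rows.
\end{definition}

Multiplying the congruences by $G$, we see that they are equivalent to
\begin{equation}\label{eq:cong}
\rho_k\equiv u+g+(\lambda_k+1)G,\qquad\kappa_i\equiv u'+\mu_iG\pmod b.
\end{equation}

For integers $x$ and $z$, define
\begin{equation}\label{eq:y}
\begin{gathered}
y_2\mydef p(h-z)+x-1,\qquad y_3\mydef g+v+z,\\
y\mydef G-z-y_2=(p-1)(z+e)+v-f-x+1.
\end{gathered}
\end{equation}
Table~\ref{tab:types} lists seven types of rows and columns, with multiplicities depending on $x$ and $z$.
Every type satisfies~\eqref{eq:cong}, since $g\equiv-pG\pmod b$.
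For now, the multiplicities may be negative.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
Type & Count & Slack & Multiplicity\\\hline
$R_1$ & $u$ & $p-1$ & $x+u'$\\
$R_2$ & $u+g$ & $-1$ & $m$\\
$R_3$ & $u+G$ & $p$ & $z+e-d-x-u'$\\
$R_4$ & $u+G+g$ & $0$ & $m-(z+e-d)$\\\hline
$C_1$ & $u'$ & $0$ & $u+y$\\
$C_2$ & $u'+G$ & $1$ & $y_2$\\
$C_3$ & $u'+b$ & $0$ & $y_3$
\end{tabular}
\caption{Four types of rows and three types of columns, each ordered by count.}
\label{tab:types}
\end{table}

\begin{lemma}\label{lem:table}
The following hold for all integers $x$ and $z$, where counts and slacks are summed with the multiplicities of Table~\ref{tab:types}.
\begin{enumerate}
\item[(i)] The row multiplicities add up to $K$, and the column multiplicities add up to $I$.
\item[(ii)] The slacks add up to $\Lambda$.
\item[(iii)] Let $n_R\mydef m+x+u'$ and $n_C\mydef u+G-z$ be the total multiplicities of $R_1,R_2$ and of $C_1,C_2$. The counts of these four types add up to
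\[
n_Ru+mg+n_Cu'+Gy_2=n_Rn_C+(x-d)z-ef.
\]
\item[(iv)] The counts of all seven types add up to $IK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate.
The sum in (ii) is $p(z+e-d)-(x+u')-m+y_2=p(e+h-d)-u'-m-1=\Lambda$.

For (iii), the left side minus $n_Rn_C$ is $uu'+mg+Gy_2-(m+x)(G-z)$.
Inserting $uu'=G-dh-ef$ and $Gy_2=(m+d)(h-z)+Gx-G$, and using $g+h=G$, we get $(x-d)z-ef$.

For (iv), there are $K-n_R=m-x-u'$ rows of types $R_3$ and $R_4$, and their counts add up to $(K-n_R)(I-v)-g(z+e+d-f-x)$.
We have $IK=n_Rn_C+(K-n_R)I+n_Ry_3$ and $u'+b-n_R=g+d-x$.
By (iii), the sum of all counts minus $IK$ is therefore
\begin{align*}
&(x-d)z-ef-v(m-x-u')-g(z+e+d-f-x)+(g+v+z)(g+d-x)\\
&\qquad=(g-e)(g+f)+v(g+f-d-m)=pv(g-e+v-G)=0.\qedhere
\end{align*}
\end{proof}

Summing the congruences of Definition~\ref{def:good} over the table gives $\Lambda\equiv Kr+Is+aIK\pmod b$, so $T$ is an integer.
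The slacks of any labelled pattern add up to at least $-K>\Lambda-b$.
By~\eqref{eq:value}, we conclude that
\begin{equation}\label{eq:atmost}
\text{every labelled pattern has value at most }T.
\end{equation}

The next two lemmas are the core of the reduction.

\begin{lemma}\label{lem:complete}
If $(\alpha,\beta,\gamma)$ is solvable, there is a good pattern in which the overfull rows are rows $1,\dots,m$, and each of them has count $u+g$.
\end{lemma}

\begin{proof}
Take $x$ and $z$ from Lemma~\ref{lem:lens}(a).
From $x(z+e)<v$ we get $0<x<v$ and $0<z<h$.
Hence $y_2\geq h-z>0$, which gives $y\leq g$.
From $z\geq x+f$ we get that $y$ and the multiplicity of $R_3$ are positive.
The multiplicity of $R_4$ is at least $m-v>0$.
Thus Table~\ref{tab:types} describes actual sequences of $K$ row counts and $I$ column counts, with sum $IK$.

We check the condition of Lemma~\ref{lem:gr}.
By the observation after that lemma, only three non-empty sets $Y$ need to be considered.
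\begin{itemize}
\item If $Y$ consists of the columns of type $C_1$, then $u\leq|Y|\leq u+g$.
We take $X$ to be the rows of type $R_1$ and get $D(X,Y)=uu'-xy$.
This is non-negative, since~\eqref{eq:y}, $p\geq4v^2$, and Lemma~\ref{lem:numbers} give
\[
xy\leq(p-1)(v-1)+v^2\leq(p-1)v-2v^2\leq uu'.
\]
\item If $Y$ consists of the types $C_1$ and $C_2$, then $u+g\leq|Y|\leq u+G$.
We take $X$ to be the types $R_1$ and $R_2$ and get $D(X,Y)=(x-d)z-ef\geq0$ by Lemma~\ref{lem:table}(iii).
\item If $Y$ consists of all columns, we take $X$ to be all rows and get $D(X,Y)=0$.
\end{itemize}
So a pattern with these counts exists.
With the slacks of the table, it has value $T$ by Lemma~\ref{lem:table}(ii).
We order the rows so that those of type $R_2$ come first.
\end{proof}

An arbitrary good pattern may contain types that are not in the table.
We show that it still satisfies the two inequalities used above.

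\begin{lemma}\label{lem:sound}
If there is a good pattern, then $(\alpha,\beta,\gamma)$ is solvable.
\end{lemma}

\begin{proof}
We begin with the columns.
By~\eqref{eq:cong}, there are integers $\eta_i$ such that
\[
\kappa_i=u'+\mu_iG+\eta_ib.
\]
We \emph{define} the integers $z$ and $x$ by requiring that $\sum_i\eta_i=y_3$ and $\sum_i\mu_i=y_2$, with $y_3$ and $y_2$ as in~\eqref{eq:y}.
The column counts and the column slacks then have the same sums as in Table~\ref{tab:types}.

Since $\kappa_i\leq K<2b$, we have $\eta_i\leq1$.
Since $0\leq\kappa_i\leq u'+(\mu_i+\eta_i)b$ and $u'<b$, we have $1-\mu_i-\eta_i\leq1$, and equality implies $\kappa_i\leq u'$.
The numbers $\eta_i$ add up to $y_3$, and the numbers $1-\mu_i-\eta_i$ add up to $u+y$.
Therefore:
\begin{enumerate}
\item[(C1)] At least $u+y$ columns have count at most $u'$.
\item[(C2)] At least $y_3$ columns have count at least $u'+b$.
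\end{enumerate}

We turn to the rows.
By~\eqref{eq:cong}, there are integers $\xi_k$ such that
\[
\rho_k=u+g+(\lambda_k+1)G-\xi_kb=u+g+j_kG-\xi_kg,\qquad\text{where }j_k\mydef\lambda_k+1-p\xi_k.
\]
We have $\xi_k\geq0$, as otherwise $\rho_k\geq u+g+b>I$.
We also have $j_k\geq0$.
This is clear if $\xi_k=0$, and if $\xi_k\geq1$, it follows from $0\leq\rho_k\leq u+j_kG$ and $u<G$.
Call row $k$ \emph{light} if $j_k=0$.
A light row with $\xi_k=0$ is overfull and has count $u+g$, and there are at most $m$ such rows.
Every other light row has $\xi_k\geq1$ and count at most $u$.

In both the pattern and the table, all counts add up to $IK$ and all slacks add up to $\Lambda$.
The sums over the columns agree, so the sums over the rows agree too.
The numbers $j_k$ and $\xi_k$ are affine functions of $(\rho_k,\lambda_k)$, so their sums can be read from the table.
The types $R_1,R_2,R_3,R_4$ have $(j,\xi)=(0,1),(0,0),(1,1),(1,0)$, and we get
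\[
\sum_k(1-j_k)=m+x+u'=n_R,\qquad\sum_k\xi_k=z+e-d.
\]
The number of light rows is thus at least $n_R$ and at most $m+z+e-d$.
Together with $\xi_k\geq0$, this shows that
\begin{equation}\label{eq:range}
z+e\geq d\qquad\text{and}\qquad x\leq z+e.
\end{equation}

\begin{claim}
We have $x>d$ and $(x-d)z\geq ef$.
\end{claim}

\begin{proof}[Proof of Claim]
By~\eqref{eq:range}, we have $y_3>0$.
From $y_2=\sum_i\mu_i\geq0$ and~\eqref{eq:range}, we get $x>-p(h-z)\geq-p(v-d)$, and hence $n_R>0$.
Let $X$ be a set of $n_R$ light rows, and let $\delta\mydef\max\{0,-x-u'\}$.
At most $\min\{m,n_R\}=m-\delta$ rows of $X$ are overfull, so the counts in $X$ add up to at most $n_Ru+(m-\delta)g$.

Let $Y$ be the $n_C$ columns that remain when we remove $y_3$ columns as in (C2).
All column counts add up to $Iu'+Gy_2+by_3$, so those in $Y$ add up to at most $n_Cu'+Gy_2$.
Now $D(X,Y)\geq0$ and Lemma~\ref{lem:table}(iii) give
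\[
(x-d)z\geq ef+g\delta.
\]
Suppose that $x\leq d$.
Then $z<0$, so $|z|<e$ by~\eqref{eq:range}.
Moreover, $0\leq d-x\leq d+u'+\delta<f+\delta$.
Hence $(x-d)z<e(f+\delta)\leq ef+g\delta$, a contradiction.
\end{proof}

By the claim, $x+u'>0$.
Of the at least $m+x+u'$ light rows, at least $x+u'$ have count at most $u$.
Let $X$ consist of $x+u'$ such rows.
By~\eqref{eq:y} and~\eqref{eq:range}, we have $y\geq(p-2)(z+e)>0$.
Let $Y$ consist of $u+y$ columns as in (C1).
Then $0\leq D(X,Y)\leq uu'-xy$, and Lemma~\ref{lem:numbers} gives
\[
x(z+e)\leq\frac{xy}{p-2}<\frac{(p+1)v}{p-2}\leq v+1.
\]
Thus $x(z+e)\leq v$, and Lemma~\ref{lem:lens}(b) applies.
\end{proof}

\subsection{Correctness for the \textsf{L}-shape and the trapezoid}\label{sec:plane}

Since $P\subset P'$, it is enough to construct a packing of $P$ from a solution, and a solution from a packing of $P'$.

Suppose that $(\alpha,\beta,\gamma)$ is solvable.
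We apply Lemma~\ref{lem:topacking} to the pattern from Lemma~\ref{lem:complete}, with $b_k=b$ for all $k$, $r_k=r+1$ for $k\leq m$, and $r_k=r$ for $k>m$.
Each row and column gets at least as many rods as its term in~\eqref{eq:value}, so there are at least $T$ rods.
The vertical rods of rows $1,\dots,m$ lie below height $ma+(I+2)b\leq\lfloor B/2\rfloor$, and all other rods lie in $[0,A]\times[0,B]$.
Hence all rods lie in $P$.

Conversely, consider a packing of $P'$ with $T$ rods.
We view it as a packing of $[0,A+2]\times[0,B]$.
As $\Lambda<0$, the uncovered area is
\begin{equation}\label{eq:waste}
(A+2)B-Tab=a(2K+\Lambda)+(r+2)s<3aM.
\end{equation}
This is less than $(a-M)^2$, so Lemma~\ref{lem:topattern} applies with $r+2$ in place of $r$.
Let $t_k$ be the number of vertical rods on row line $k$ and $t'_i$ the number of horizontal rods on column line $i$, and define
\begin{equation}\label{eq:slacks}
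\lambda_k\mydef r+a\rho_k-bt_k,\qquad\mu_i\mydef s+a\kappa_i-bt'_i.
\end{equation}
By Lemma~\ref{lem:topattern}(ii), the rods cover length at least $A-\lambda_k$ of row line $k$ and at least $B-\mu_i$ of column line $i$.
Hence $\mu_i\geq0$.
Every row line meets $P'$ in a segment shorter than $A+2$, so $\lambda_k\geq-1$.
For $k>m$, the line is above height $ma+s>B/2$, so the segment is shorter than $A+1$, and $\lambda_k\geq0$.
We have obtained a labelled pattern of value $\sum t_k+\sum t'_i=T$ with at most $m$ overfull rows.
By Lemma~\ref{lem:sound}, $(\alpha,\beta,\gamma)$ is solvable.

\subsection{Correctness for two sizes and for bricks}\label{sec:bricks}

A \emph{layer} is a packing of $R^*$ with rods of length $Fa$, each of which is \emph{narrow}, of width $c=Fb-1$, or \emph{wide}, of width $c+1=Fb$.
We have
\[
A^*=I\cdot Fa+r^*,\qquad B^*=K\cdot Fa+Fs,\qquad\text{where }r^*\mydef F(r+1)-S.
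\]
Since $Fr<r^*<FM$, we can use the results of Section~\ref{sec:slender} with $Fa,Fb,r^*,Fs$ in place of $a,b,r,s$.
Note also that $T-mS>0$, because $S\leq aI/b$ and $T>aIK/b$.

\begin{lemma}\label{lem:layer}
If $(\alpha,\beta,\gamma)$ is solvable, there is a layer with $mS$ narrow and $T-mS$ wide rods in which all narrow rods lie in $[0,A^*]\times[0,B^*/2]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:topacking} to the pattern from Lemma~\ref{lem:complete}, with $r_k=r^*$ for all $k$.
The vertical rods of rows $1,\dots,m$ are narrow, and all other rods are wide.
For $k\leq m$, we have $r^*+Fa\rho_k=FbS-S=cS$, so row $k$ gets exactly $S$ rods, which is its term in~\eqref{eq:value}.
These rods lie below height $F(ma+(I+2)b)\leq B^*/2$.
The other rows and the columns have non-negative slack and $r^*>Fr$, so they get at least as many rods as their terms in~\eqref{eq:value}.
We discard any surplus.
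\end{proof}

\begin{lemma}\label{lem:twolayers}
Consider two layers with $2T$ rods in total.
There is a common choice of row lines such that each layer has a labelled pattern of value $T$ with the following property:
if row $k$ is overfull, then row line $k$ crosses at least $S$ narrow vertical rods of the layer.
\end{lemma}

\begin{proof}
By~\eqref{eq:waste} and $F>2T$, the uncovered areas add up to at most
\[
2F^2(A+1)B-2T\cdot Fa(Fb-1)<F^2(6aM+a)<F^2(a-M)^2.
\]
Hence Lemma~\ref{lem:topattern} gives a pattern for each layer, with the same lines for both.

Fix one of the layers, and define $t_k$, $t'_i$, and the slacks as in~\eqref{eq:slacks}.
Suppose that $\tau_k$ of the $t_k$ vertical rods on row line $k$ are narrow.
Their total width satisfies $Fbt_k-\tau_k\leq r^*+Fa\rho_k$, which is equivalent to
\[
F(\lambda_k+1)\geq S-\tau_k.
\]
Since $\tau_k\leq2T<F$, we get $\lambda_k\geq-1$, and $\lambda_k=-1$ implies $\tau_k\geq S$.
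For a column, we get in the same way that $F\mu_i\geq-2T>-F$, so $\mu_i\geq0$.

Each layer thus has a labelled pattern whose value is its number of rods.
The two values add up to $2T$, so by~\eqref{eq:atmost} both equal $T$.
\end{proof}

\paragraph{Two sizes.}
If $(\alpha,\beta,\gamma)$ is solvable, Lemma~\ref{lem:layer} gives the required packing of $R^*$.
Conversely, given such a packing, we apply Lemma~\ref{lem:twolayers} to two copies of it.
There are only $mS$ narrow rods, so at most $m$ rows are overfull.
The pattern is therefore good, and $(\alpha,\beta,\gamma)$ is solvable by Lemma~\ref{lem:sound}.

\paragraph{Bricks.}
As $Fa>2c+1$, the long side of every brick is parallel to the floor $R^*$ of the box.
A brick is therefore either \emph{tall}, with height $c+1$ and a narrow rod as its footprint, or \emph{low}, with height $c$ and a wide rod as its footprint.

Suppose that $(\alpha,\beta,\gamma)$ is solvable.
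We place $T$ bricks on the floor according to the layer of Lemma~\ref{lem:layer}.
We place $T$ bricks against the ceiling according to the mirror image of that layer in the line $y=B^*/2$.
A brick on the floor and a brick at the ceiling can only overlap if both are tall.
But the tall bricks of the two layers lie on opposite sides of the mirror line, so we have a packing of $2T$ bricks.

Conversely, consider any packing of $2T$ bricks.
Every brick has height at least $c>(2c+1)/3$, so its interior meets one of the two horizontal planes that divide the box into three equal slabs.
We assign each brick to one such plane.
The footprints of the bricks assigned to a plane form a layer, and we apply Lemma~\ref{lem:twolayers} to these two layers.

Two tall bricks have total height $2c+2$, so their footprints do not overlap, even if they belong to different layers.
If some row were overfull in both layers, its line would therefore cross $2S$ non-overlapping narrow vertical rods, and we would have $2Sc\leq A^*$.
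However, $u\geq2v$ gives $I=u+2g+h+v\leq2(u+g)$, and so
\[
2Sc=2F\bigl(r+1+a(u+g)\bigr)-2S\geq FaI+2r^*>A^*.
\]
Hence no row is overfull in both layers, and one of the layers has at most $K/2=m$ overfull rows.
Its pattern is good, and $(\alpha,\beta,\gamma)$ is solvable by Lemma~\ref{lem:sound}.

\paragraph{Higher dimensions.}
We give both the brick and the box length $A^*+B^*$ in every additional dimension.
These sides of the brick fit only in the additional dimensions, where they fill the box.
The packings thus correspond to those of the three-dimensional instance.

\subsection{Implementation of the individual steps}\label{sec:implementation}

In Step~1, all numbers are bounded by a fixed power of $\ell$.
By Lemma~\ref{lem:iwaniec}, one of the first $O(\log^2\ell)$ integers $\theta\geq d/2$ makes $v$ coprime to $e(f-2d)$.
This $\theta$ is less than $d$ because $\ell$ is large, and we find it by trying the candidates in order.

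In Steps~2 and~3, each of $p$, $a$, $r$, and $s$ is defined by one linear congruence, which the Euclidean algorithm solves.
We take the smallest solution that meets the stated lower bound.
All remaining numbers, including those of Step~4, are obtained by a constant number of arithmetic operations.
Every number in the construction therefore has $O(\log\ell)$ bits, and the reduction runs in polynomial time.
This completes the proofs of Theorems~\ref{thm:bricks} and~\ref{thm:plane}.

\begin{remark}
The bound on the number of overfull rows is essential.
Without it, one could trade two rows of types $R_1$ and $R_4$ for two rows of types $R_2$ and $R_3$.
This keeps the value and makes the counts more equal, which relaxes the Gale--Ryser inequalities.
A rectangular pallet with one kind of piece treats all rows alike, which is why our reduction does not settle the planar pallet loading problem.
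We also do not know whether the problems of Theorems~\ref{thm:bricks} and~\ref{thm:plane} are in NP.
\end{remark}

\end{document}
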